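\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\gcross}{\mathfrak G^{\times}}
\newcommand{\scriptr}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nearly radial product functions and the backward shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ proved that if $f(x)g(y)$ is nearly radial in the $L^2$ sense, then $f$ and $g$
are nearly multiples of one centered Gaussian. A short proof of his quantitative theorem is given.
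It uses no compactness argument and yields explicit constants.
\end{abstract}
\maketitle

\section{Statement of the result}

The product $(f\otimes g)(x,y)=f(x)g(y)$ of two nonzero functions in $L^2(\reals^d)$
depends on $|x|^2+|y|^2$ alone only when both factors are multiples of the same Gaussian.
Christ \cite{christ}, answering a question of Bennett, showed that this characterization is stable.
This note gives a short, self-contained proof.

Let $\proj$ be the orthogonal projection of $L^2(\reals^d\times\reals^d)$ onto its radial functions.
Let $\gcross$ consist of the pairs $(F,cF)$ with $0\ne c\in\complex$ and $F(x)=ae^{-\gamma|x|^2}$,
where $a,\gamma\in\complex$ and $\operatorname{Re}\gamma>0$. Put
\[
\dist((f,g),\gcross)^2=\inf_{(F,cF)\in\gcross}\big(\norm{f-F}^2+\norm{g-cF}^2\big),
\]
all norms of functions being $L^2$ norms.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $f,g\in L^2(\reals^d)$ have norm $1$, and write $D=\dist((f,g),\gcross)$. Then
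\begin{align}
\norm{\proj(f\otimes g)}&\le 1-\frac{1}{20d}\,D^2,\label{eq:main1}\\
\norm{\proj(f\otimes g)}^2&\le 1-\frac{d}{2(d+1)}\,D^2+130\,d^2D^3.\label{eq:main2}
\end{align}
\end{theorem}

This is Theorem~1.1 of \cite{christ}, with its constants made explicit and one misprint corrected.
The square on the left of \eqref{eq:main2} is missing from the statement in \cite{christ},
although it is present in the concluding formula of the proof there.
Remark~\ref{remark:sharp} shows that the inequality is false without the square,
and that with it the coefficient $d/(2(d+1))$ is optimal.

Most of \cite{christ} goes toward a qualitative version of the theorem, reached through
Lorentz-type bounds, localization in space and frequency, compactness,
and the solution of an approximate functional equation.
We replace all of this by one observation.
There is a bounded operator $A$, a weighted backward shift,
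such that $A\otimes I-I\otimes A$ annihilates radial functions.
So if $f\otimes g$ is nearly radial, then $Af\otimes g-f\otimes Ag$ is small.
A symmetry makes $Af$ orthogonal to $f$, and then $Af$ and $Ag$ must be small separately.
Since $A$ is bounded below on the radial functions orthogonal to a Gaussian,
this gives \eqref{eq:main1}.
The same normalization serves for \eqref{eq:main2}, so a nearest Gaussian is never needed.

The ingredients have precedents.
The eigenvalues of \S\ref{section:spectral} and the second order expansion of
\S\ref{section:perturbation} are Christ's, though derived here differently.
The basis of \S\ref{section:prelim} is the classical Laguerre basis,
which Gon\c{c}alves \cite{goncalves} used to compute $\proj$ when $d=2$.
It identifies radial functions with the holomorphic functions on the disk having reproducing kernel
$(1-z\bar w)^{-d/2}$ (compare \cite{bargmann}).
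There $\norm{\proj(f\otimes g)}\le\norm f\norm g$ becomes Burbea's inequality for products \cite{burbea},
$A$ becomes the adjoint of multiplication by $z$,
and the annihilation property is a weighted form of the shift relation that characterizes Hankel matrices.
The normalization adapts the center of mass argument of Szeg\H{o} \cite{szego} and Hersch \cite{hersch}.
Related stability theorems have been obtained by other means: by level set estimates in Bergman spaces
\cite{melentijevic}, by heat flow for Strichartz inequalities \cite{gno}, and in work on testing
Gaussian quantum states \cite{briet}, \cite{iyer}, \cite{yaghubirad}, where two-fold tensor products
are studied with the help of spectral estimates on additional factors.
No result of these papers is used below.

\section{Some notation}

Inner products are linear in the first argument.
Write $\scriptr$ for the radial subspace of $L^2(\reals^d)$ and $Q$ for the orthogonal projection onto it.
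For $f,g$ of norm $1$ set
\[
\delta=1-\norm{\proj(f\otimes g)}^2=\norm{(I-\proj)(f\otimes g)}^2 .
\]

The map $z\mapsto\frac{1+z}{1-z}$ carries the unit disk onto the right half-plane.
Hence the square integrable radial Gaussians are the multiples of the functions
\[
G_z(x)=(1-z)^{-d/2}\exp\Big(-\frac\pi2\,\frac{1+z}{1-z}\,|x|^2\Big),\qquad |z|<1.
\]
The corresponding functions in dimension $2d$ are the products $G_z\otimes G_z$.

For $|w|<1$ write $\frac{1+w}{1-w}=s+it$, and define a unitary operator on $L^2(\reals^d)$ by
\[
U_wh(x)=s^{-d/4}e^{i\pi t|x|^2/(2s)}\,h(x/\sqrt s).
\]
It maps $\scriptr$ onto itself and permutes the Gaussians,
and $U_w\otimes U_w$ is the operator of the same form in dimension $2d$.
Thus $\delta$ and $D$ are unchanged when $(f,g)$ is replaced by $(U_wf,U_wg)$.
They are also unchanged when $f$ or $g$ is multiplied by a constant of modulus $1$.
Since $U_w$ replaces the parameter $\zeta=\frac{1+z}{1-z}$ of a Gaussian by $(\zeta-it)/s$,
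the function $U_wG_z$ is a multiple of $G_{z'}$, where
\begin{equation}\label{eq:mobius}
z'=\frac{\zeta-(s+it)}{\zeta+(s-it)}=\frac{1-\bar w}{1-w}\cdot\frac{z-w}{1-\bar wz}.
\end{equation}

\section{Preliminary lemmas}\label{section:prelim}

Let $\beta_n=\beta_n(d)=\prod_{j=0}^{n-1}\frac{j+d/2}{j+1}$ be the Taylor coefficients of $(1-z)^{-d/2}$.

\begin{lemma}\label{lemma:basis}
The functions $G_z$ span a dense subspace of $\scriptr$,
and there is an orthonormal basis $(e_n)_{n\ge0}$ of $\scriptr$ such that
\begin{equation}\label{eq:expansion}
G_z=\sum_{n\ge0}\sqrt{\beta_n}\,z^ne_n .
\end{equation}
\end{lemma}

\begin{proof}
If $h(|x|^2)\in\scriptr$ is orthogonal to every $G_z$, then the Laplace transform of $h(r)r^{d/2-1}$
vanishes in the right half-plane, so $h=0$.
The map $z\mapsto G_z$ is holomorphic with values in $\scriptr$.
Its Taylor series \eqref{eq:expansion} defines vectors $e_n$, whose span is therefore dense too.
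Evaluating a Gaussian integral gives
\[
\ip{G_z}{G_w}=(1-z\bar w)^{-d/2}=\sum_{n\ge0}\beta_nz^n\bar w^n,
\]
and comparison of coefficients shows that the $e_n$ are orthonormal.
\end{proof}

Note that $e_0=G_0$ is a Gaussian. For $h\in L^2(\reals^d)$ write $h_n=\ip h{e_n}$.
Define $A$ to be zero on $e_0$ and on $\scriptr^\perp$, and set
\[
Ae_n=\sqrt{\beta_{n-1}/\beta_n}\;e_{n-1}\qquad(n\ge1).
\]
By \eqref{eq:expansion}, $AG_z=zG_z$.
The ratio $\beta_{n-1}/\beta_n=n/(n-1+d/2)$ lies between $1$ and $2/d$, hence in $[1/d,2]$.
Therefore $\norm A\le\sqrt2$, and
\begin{equation}\label{eq:below}
\norm{h-h_0e_0}^2\le d\,\norm{Ah}^2+\norm{h-Qh}^2\qquad\text{for all }h\in L^2(\reals^d).
\end{equation}

\begin{lemma}\label{lemma:shift}
If $\norm f=\norm g=1$, then
\[
\norm{f-Qf}^2\le\delta,\qquad\norm{g-Qg}^2\le\delta,\qquad
\norm{Af\otimes g-f\otimes Ag}^2\le8\delta .
\]
\end{lemma}

\begin{proof}
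By Lemma~\ref{lemma:basis} in dimension $2d$, the functions $G_z\otimes G_z$ span a dense subspace
of the range of $\proj$.
Each of them is fixed by the orthogonal projection $Q\otimes Q$.
So $1-\delta\le\norm{Qf}^2\norm{Qg}^2$, which gives the first two bounds.
Each is also annihilated by $K=A\otimes I-I\otimes A$, because $AG_z=zG_z$.
So $K=K(I-\proj)$, and $\norm{K(f\otimes g)}^2\le\norm K^2\delta\le8\delta$.
\end{proof}

\section{Centering}

Call $f$ \emph{centered} if $\ip{Af}f=0$.
For centered $f$, the deficit $\delta$ controls the distance from both $f$ and $g$
to the multiples of the particular Gaussian $e_0$.

\begin{proposition}\label{prop:global}
If $\norm f=\norm g=1$ and $f$ is centered, then
\[
\norm{f-f_0e_0}^2+\norm{g-g_0e_0}^2\le10\,d\,\delta .
\]
\end{proposition}

\begin{proof}
The functions $Af\otimes g$ and $f\otimes Ag$ are orthogonal, so Lemma~\ref{lemma:shift} gives
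$\norm{Af}^2+\norm{Ag}^2\le8\delta$.
By \eqref{eq:below} and the rest of that lemma, the left-hand side is at most $8d\delta+2\delta$.
\end{proof}

Every function can be centered by a symmetry.

\begin{lemma}\label{lemma:center}
For each $f\in L^2(\reals^d)$ there is $w$ in the open unit disk such that $U_wf$ is centered.
\end{lemma}

\begin{proof}
If $Qf=0$, take $w=0$. Otherwise define
\[
B_w=\frac{1-w}{1-\bar w}\,U_w^{-1}AU_w\quad\text{for }|w|<1,
\qquad B_w=-wQ\quad\text{for }|w|=1.
\]
These operators have norm at most $\sqrt2$ and vanish on $\scriptr^\perp$. Moreover
\[
B_wG_z=\frac{z-w}{1-\bar wz}\,G_z\qquad(|w|\le1,\ |z|<1).
\]
For $|w|<1$ this follows from \eqref{eq:mobius}, and for $|w|=1$ the fraction equals $-w$.
Thus $w\mapsto B_wh$ is continuous on the closed disk when $h=G_z$ or $h\in\scriptr^\perp$,
and hence, by density and the uniform bound, for every $h\in L^2(\reals^d)$.

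In particular $w\mapsto\ip{B_wf}f$ is continuous on the closed disk.
On the unit circle it equals $-w\norm{Qf}^2$, which winds once around the origin.
It therefore vanishes at some interior point $w$, and there $\ip{AU_wf}{U_wf}=0$.
\end{proof}

\section{Spectral analysis}\label{section:spectral}

The coefficient in \eqref{eq:main2} comes from the decreasing sequence
\[
\lambda_n=\frac{\beta_n(d)}{\beta_n(2d)}=\prod_{j=0}^{n-1}\frac{j+d/2}{j+d},
\qquad\text{for which}\quad\lambda_1=\frac12,\quad\lambda_2=\frac{d+2}{4(d+1)}.
\]
Write $\kappa=1-2\lambda_2=\frac d{2(d+1)}$.

\begin{lemma}\label{lemma:spectral}
Let $u,v\in L^2(\reals^d)$ be orthogonal to $e_0$, and let $H=u\otimes e_0+e_0\otimes v$. Then
\begin{align}
\norm{(I-\proj)H}^2&=\norm u^2+\norm v^2-\sum_{n\ge1}\lambda_n|u_n+v_n|^2\label{eq:exact}\\
&\ge\kappa\big(\norm u^2+\norm v^2\big)-|u_1v_1|.\notag
\end{align}
\end{lemma}

\begin{proof}
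Let $(E_n)$ be the basis given by Lemma~\ref{lemma:basis} in dimension $2d$.
Since $\ip{G_z}{e_0}=1$, we have $\ip{G_z\otimes G_z}H=\ip{G_z}{u+v}$.
Comparing coefficients of $z^n$ gives $\ip H{E_n}=\sqrt{\lambda_n}\,(u_n+v_n)$.
As $\norm H^2=\norm u^2+\norm v^2$, the identity follows.

For $n\ge2$ the $n$th term of the sum is at most $2\lambda_2(|u_n|^2+|v_n|^2)$.
Because $\frac12\le2\lambda_2$, the first term is at most $2\lambda_2(|u_1|^2+|v_1|^2)+|u_1v_1|$.
Bessel's inequality finishes the proof.
\end{proof}

\section{Perturbation analysis}\label{section:perturbation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:center} and the invariance of $\delta$ and $D$,
we may assume that $f$ is centered and that $f_0,g_0\ge0$. Write
\[
f=f_0e_0+u,\qquad g=g_0e_0+v,\qquad\eps=\big(\norm u^2+\norm v^2\big)^{1/2}.
\]
The pair $(f_0e_0,g_0e_0)$ lies in the closure of $\gcross$. So by Proposition~\ref{prop:global},
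\begin{equation}\label{eq:chain}
D^2\le\eps^2\le10\,d\,\delta .
\end{equation}
Since $\norm{\proj(f\otimes g)}=\sqrt{1-\delta}\le1-\delta/2$, this proves \eqref{eq:main1}.

For \eqref{eq:main2}, note that $0\le1-f_0\le1-f_0^2=\norm u^2\le\norm u$,
and likewise $0\le1-g_0\le\norm v$.
With $H$ as in Lemma~\ref{lemma:spectral}, we have $f\otimes g=f_0g_0\,e_0\otimes e_0+H+R$, where
\[
R=(g_0-1)\,u\otimes e_0+(f_0-1)\,e_0\otimes v+u\otimes v .
\]
These three terms are orthogonal, so $\norm R\le\sqrt3\,\norm u\norm v\le\eps^2$.
As $e_0\otimes e_0$ is radial and $\norm H=\eps$,
\begin{equation}\label{eq:second}
\delta=\norm{(I-\proj)(H+R)}^2\ge\norm{(I-\proj)H}^2-2\eps^3\ge\kappa\eps^2-|u_1|\eps-2\eps^3 .
\end{equation}

The centering condition reads $\sqrt{2/d}\,f_0u_1+\ip{Au}u=0$, whence $f_0|u_1|\le\sqrt d\,\norm u^2$.
Adding $(1-f_0)|u_1|\le\norm u^2$ gives $|u_1|\le(1+\sqrt d)\eps^2$.
Now \eqref{eq:second} and \eqref{eq:chain} yield
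\[
\delta\ge\kappa\eps^2-4\sqrt d\,\eps^3\ge\kappa D^2-130\,d^2\delta^{3/2}.
\]
If $\delta\le D^2$, this implies \eqref{eq:main2}.
If $\delta>D^2$, then \eqref{eq:main2} holds because $\kappa<1$.
\end{proof}

\begin{remark}\label{remark:sharp}
Take $f=g=\sqrt{1-\tau^2}\,e_0+\tau e_2$ with $\tau>0$ small.
Since $\norm{G_z}=(1-|z|^2)^{-d/4}\ge1+\frac d4|z|^2$,
\[
|\ip f{G_z}|\le\sqrt{1-\tau^2}+\tau\sqrt{\beta_2}\,|z|^2\le\sqrt{1-\tau^2}\,\norm{G_z}
\]
for all $|z|<1$, with equality at $z=0$. Hence $D^2=2\tau^2=\eps^2$.
Formula \eqref{eq:exact} with $u=v=\tau e_2$ gives $\norm{(I-\proj)H}^2=\kappa D^2$,
and $\norm R\le D^2$ as above. So as $\tau\to0$,
\[
\norm{\proj(f\otimes g)}^2=1-\kappa D^2+O(D^3),\qquad
\norm{\proj(f\otimes g)}=1-\tfrac\kappa2D^2+O(D^3).
\]
Thus the coefficient $\kappa$ in \eqref{eq:main2} cannot be increased,
and the square cannot be dropped, whatever constant multiplies $D^3$.
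For the norm itself, \eqref{eq:main2} gives
\[
\norm{\proj(f\otimes g)}\le1-\frac d{4(d+1)}\,D^2+65\,d^2D^3,
\]
in which the coefficient of $D^2$ is again optimal.
\end{remark}

\end{document}
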